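\documentclass[12pt,a4paper,parskip=half,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[nottoc]{tocbibind}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\hB}{\hspace*{\fill}$\qed$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\id}{\mathrm{id}}

\title{Maximal semi-norms, ideals and exactness of crossed products of $C^{*}$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

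\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bunke's theorem that the maximal crossed product of
$C^{*}$-categories is exact. It consists of two identities for the maximal
semi-norm, one for ideals and one for quotients. No units are needed, and the
corresponding theorem for $C^{*}$-algebras is not assumed. We also prove
directly that the crossed product turns weak equivalences into unitary
equivalences and preserves excisive squares.
\end{abstract}

\tableofcontents

\section{Introduction}

Let a discrete group $G$ act on a $C^{*}$-algebra $A$. The maximal crossed
product $A\rtimes G$ is built in two steps. One first makes the vector space
$\bigoplus_{g\in G}A$ into a $*$-algebra $A\rtimes^{\alg}G$, and then completes
it in the largest $C^{*}$-semi-norm. The first step is visibly exact. It is
classical that the composition of the two steps is exact as well
\cite[Prop.~3.19]{williams}, \cite[Prop.~4.8]{echterhoff}.

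Bunke \cite{bunke} extended both steps to $C^{*}$-categories, which need not
have identity morphisms. We recall the definitions in Sections \ref{sec:rep}
and \ref{sec:crossed}. A sequence of such categories is exact if its functors
are bijective on objects and give short exact sequences of morphism spaces.
Our aim is to prove the following.

\begin{theorem}[exactness, Theorem \ref{thm:main}]\label{thm:intro}
For every exact sequence
$$0\to\bC\to\bD\to\bQ\to0$$
of $C^{*}$-categories with $G$-action, the sequence
$$0\to\bC\rtimes G\to\bD\rtimes G\to\bQ\rtimes G\to0$$
is exact.
\end{theorem}

For unital $\bD$ this is the main theorem of
\cite[Thm.~8.6]{bunke}.\footnote{Numbers in references to \cite{bunke} follow
the arXiv version.} The proof given there passes through Joachim's functor $A$
from $C^{*}$-categories to $C^{*}$-algebras \cite{joachim}. It shows that $A$ is
exact, constructs an isomorphism $A(\bC)\rtimes G\cong A(\bC\rtimes G)$ by means
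of double centralizers, and invokes the theorem for $C^{*}$-algebras. It also
uses covariant representations and a description of the crossed product as a
colimit. The last two ingredients, and with them the units, can be avoided by
arguing as in \cite[Prop.~7.23]{bel}, which treats the maximal tensor product.
That shorter route still depends on the first three ingredients.

We use none of the five. Instead we show that the completion step is itself
exact. Write $\|-\|_{\bE}$ for the maximal semi-norm of a $*$-category $\bE$, let
$\bI$ be an ideal in $\bE$, and let $q:\bE\to\bE/\bI$ be the projection. The
completed sequence is exact as soon as
\begin{equation}\label{eq:two}
\|c\|_{\bI}=\|c\|_{\bE}\qquad\mbox{and}\qquad
\|q(x)\|_{\bE/\bI}=\inf_{c}\|x-c\|_{\bE}\ ,
\end{equation}
where $c$ denotes morphisms of $\bI$ and $x$ morphisms of $\bE$. The second
identity holds whenever $\|-\|_{\bE}$ is finite. The first holds if $\bE$ is
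spanned by morphisms $d$ for which $d^{*}d$ lies in a $C^{*}$-subalgebra. The
crossed product $\bD\rtimes^{\alg}G$ has this property because
$$(f,g)^{*}(f,g)=(f^{*}f,e)\ .$$
This formula is the only information about the group action that the analytic
part of the proof requires.

The devices behind \eqref{eq:two} are old. Extending representations from an
ideal is the standard method for crossed products of algebras
\cite[Prop.~4.8]{echterhoff} and for Fell bundles \cite[Ch.~21]{exel},
\cite{iw}, \cite[Sec.~7]{bhm}, and these arguments are the closest relatives of
ours. The square root estimate in Lemma \ref{lem:bounded} is the Effros--Hahn
trick, in the form found in \cite[Lem.~2.3]{qs} and the remark after it. For
$*$-algebras, automatic boundedness and its use for extending representations
belong to Palmer's theory of $BG^{*}$-algebras \cite[Sec.~10.1]{palmer}. The
block matrices in Proposition \ref{prop:quotient} are those underlying
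Joachim's functor. For $C^{*}$-categories the second identity goes back to
\cite[Cor.~4.8]{mitchener}. The simplification comes from applying these devices
to the $*$-category $\bD\rtimes^{\alg}G$ before it is completed. One then never
has to decompose a representation into a covariant pair or to compare two
constructions of a crossed product, and neither multipliers nor approximate
units occur.

Exactness was needed in \cite{bunke} in order to treat excisive squares
(Definition \ref{def:excisive}), which enter the proof of excision for
equivariant coarse $K$-homology \cite{coarse}. We recover this application, and
the invariance property on which it depends. These are
\cite[Prop.~7.9 and Thm.~8.14]{bunke}, the latter without its assumption that
the ambient categories are unital.

\begin{prop}[weak equivalences, Proposition \ref{prop:weak}]
The crossed product of a weak equivalence is a unitary equivalence.
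\end{prop}

\begin{theorem}[excisive squares, Theorem \ref{thm:excisive}]
The crossed product of an excisive square of $C^{*}$-categories with $G$-action
is excisive.
\end{theorem}

Section \ref{sec:rep} fixes the definitions, and Section \ref{sec:ideals}
contains all of the analysis. The last two sections apply it to crossed
products. No result of \cite{bunke} is used. Besides the continuous functional
calculus we need three textbook facts \cite[Ch.~2 and 3]{murphy}:
$*$-homomorphisms between $C^{*}$-algebras are contractive, every
$C^{*}$-algebra embeds isometrically into the bounded operators $B(H)$ on some
Hilbert space, and the quotient of a $C^{*}$-algebra by a closed two-sided ideal
is a $C^{*}$-algebra in the quotient norm.

\section{$*$-categories and their representations}\label{sec:rep}

We follow the conventions of \cite{bunke}. A \emph{$*$-category} $\bE$ has a set
of objects, complex vector spaces of morphisms $\bE(X,Y)$, an associative
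bilinear composition, and an anti-linear involution $\bE(X,Y)\to\bE(Y,X)$ with
$(yx)^{*}=x^{*}y^{*}$. \emph{Functors} are linear and preserve composition and
involution. Identity morphisms are required to exist, or to be preserved, only
when we say \emph{unital}. We regard $*$-algebras as $*$-categories with one
object.

Let $\bE$ be a $*$-category.

\begin{ddd}\label{def:max}
The maximal semi-norm of a morphism $x$ of $\bE$ is
$$\|x\|_{\bE}:=\sup_{\rho}\|\rho(x)\|\ \in[0,\infty]\ ,$$
the supremum being taken over all functors $\rho$ from $\bE$ to
$C^{*}$-algebras. We call $\bE$ a pre-$C^{*}$-category if $\|-\|_{\bE}$ is
finite, and a $C^{*}$-category if it makes every morphism space a Banach space.
\end{ddd}

By definition every functor is contractive for the maximal semi-norms. In a
pre-$C^{*}$-category the semi-norm inherits the relations $\|x^{*}\|=\|x\|$,
$\|yx\|\le\|y\|\|x\|$ and $\|x^{*}x\|=\|x\|^{2}$ from $C^{*}$-algebras. In
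particular the endomorphism algebras of a $C^{*}$-category are
$C^{*}$-algebras.

The \emph{completion} $\overline{\bE}$ of a pre-$C^{*}$-category $\bE$ is
obtained by passing to the Hausdorff completions of the morphism spaces.
Composition, involution, and functors between pre-$C^{*}$-categories extend by
continuity.

\begin{rem}
The completion is a $C^{*}$-category, because its norm $|-|$ is its maximal
semi-norm. Indeed, its endomorphism algebras are $C^{*}$-algebras, so a functor
$\rho$ from $\overline{\bE}$ to a $C^{*}$-algebra satisfies
$\|\rho(x)\|^{2}=\|\rho(x^{*}x)\|\le|x|^{2}$. Thus
$\|-\|_{\overline{\bE}}\le|-|$. All functors from $\bE$ to $C^{*}$-algebras
extend to $\overline{\bE}$, so equality holds on the image of $\bE$, and by
density everywhere. \hB
\end{rem}

\begin{ddd}
A pre-representation $\pi$ of $\bE$ assigns an inner product space $V_{X}$ to
every object $X$, and a linear map $\pi(x):V_{X}\to V_{Y}$ to every morphism
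$x:X\to Y$, such that $\pi(x)$ is linear in $x$ and
$$\pi(yx)=\pi(y)\pi(x)\ ,\qquad
\langle\pi(x)v,w\rangle=\langle v,\pi(x^{*})w\rangle\ .$$
It is a representation if the $V_{X}$ are Hilbert spaces and the $\pi(x)$ are
bounded.
\end{ddd}

A representation $\pi$ on Hilbert spaces $(H_{X})_{X}$ gives a functor
\begin{equation}\label{eq:block}
\pi^{\oplus}:\bE\to B\Big(\bigoplus_{X}H_{X}\Big)\ .
\end{equation}
For $x:X\to Y$ the operator $\pi^{\oplus}(x)$ is $\pi(x)$ on $H_{X}$ and zero on
the other summands. Conversely, a functor from $\bE$ to a $C^{*}$-subalgebra of
$B(H)$ is a representation with $H_{X}=H$ for all $X$. Therefore
\begin{equation}\label{eq:sup}
\|x\|_{\bE}=\sup\{\|\pi(x)\|\mid\pi\mbox{ is a representation of }\bE\}\ .
\end{equation}

\section{Ideals and quotients}\label{sec:ideals}

An \emph{ideal} $\bI$ in a $*$-category $\bE$ is a family of subspaces
$\bI(X,Y)\subseteq\bE(X,Y)$ which is stable under the involution and under
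composition with morphisms of $\bE$ on either side. Both $\bI$ and the quotient
$\bE/\bI$ are $*$-categories with the same objects as $\bE$. Each has its own
maximal semi-norm, and in this section we compute these from that of $\bE$.

\begin{ddd}\label{def:elementary}
A morphism $d:X\to Y$ of $\bE$ is elementary if $d^{*}d$ belongs to a
$*$-subalgebra of $\bE(X,X)$ which is a $C^{*}$-algebra. We say that $\bE$ is
elementarily spanned if every morphism is a finite sum of elementary ones.
\end{ddd}

\begin{lem}\label{lem:bounded}
If $\bE$ is elementarily spanned, then it is a pre-$C^{*}$-category, and all of
its pre-representations consist of bounded operators.
\end{lem}

\begin{proof}
Let $\pi$ be a pre-representation and $d:X\to Y$ be elementary, with $d^{*}d$ in
the $C^{*}$-algebra $A\subseteq\bE(X,X)$. Set $r:=\|d^{*}d\|_{A}$. The
unitalization $A^{+}=A\oplus\C1$ acts on $V_{X}$ by
$\pi(a+\lambda1):=\pi(a)+\lambda$. Since $d^{*}d$ is selfadjoint, we have
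$r1-d^{*}d=h^{2}$ for a selfadjoint $h$ in $A^{+}$. For $v$ in $V_{X}$ we get
$$r\|v\|^{2}-\|\pi(d)v\|^{2}=\langle\pi(h^{2})v,v\rangle=\|\pi(h)v\|^{2}\ge0\ .$$
So $\|\pi(d)\|\le\sqrt{r}$, a bound which does not depend on $\pi$. Both
assertions follow by taking finite sums and using \eqref{eq:sup}.
\end{proof}

Let $\bI$ be an ideal in $\bE$.

\begin{prop}\label{prop:ideal}
If $\bE$ is elementarily spanned, then $\|c\|_{\bI}=\|c\|_{\bE}$ for every
morphism $c$ of $\bI$.
\end{prop}

\begin{proof}
The inclusion functor gives $\|c\|_{\bE}\le\|c\|_{\bI}$. For the opposite
inequality let $\pi$ be a representation of $\bI$ on $(H_{X})_{X}$. Let
$V_{X}\subseteq H_{X}$ be the linear span of the vectors $\pi(c)\xi$, where
$c:W\to X$ is any morphism of $\bI$ with target $X$, and $\xi$ is in $H_{W}$.
For $x:X\to Y$ in $\bE$ we want to define
$$\sigma(x):V_{X}\to V_{Y}\ ,\qquad
\sum_{i}\pi(c_{i})\xi_{i}\mapsto\sum_{i}\pi(xc_{i})\xi_{i}\ .$$
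For spanning vectors $\pi(c)\xi$ of $V_{X}$ and $\pi(b)\eta$ of $V_{Y}$ we have
\begin{equation}\label{eq:adjoint}
\langle\pi(xc)\xi,\pi(b)\eta\rangle=\langle\pi(b^{*}xc)\xi,\eta\rangle
=\langle\pi(c)\xi,\pi(x^{*}b)\eta\rangle\ .
\end{equation}
Hence if $\sum_{i}\pi(c_{i})\xi_{i}=0$, then the vector
$\sum_{i}\pi(xc_{i})\xi_{i}$ of $V_{Y}$ is orthogonal to $V_{Y}$ and vanishes.
Thus $\sigma$ is well defined. It is linear and multiplicative by its formula,
and so it is a pre-representation of $\bE$ by \eqref{eq:adjoint}. By Lemma
\ref{lem:bounded} it extends to a representation on the closures of the
$V_{X}$. Therefore $\|\sigma(x)\|\le\|x\|_{\bE}$.

For a morphism $c$ of $\bI$ we have $\pi(cc^{*})=\sigma(c)\pi(c^{*})$, whence
$$\|\pi(c)\|^{2}=\|\sigma(c)\pi(c^{*})\|\le\|c\|_{\bE}\,\|\pi(c)\|\ .$$
Since $\pi$ was arbitrary, \eqref{eq:sup} gives $\|c\|_{\bI}\le\|c\|_{\bE}$.
\end{proof}

Let $q:\bE\to\bE/\bI$ be the projection.

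\begin{prop}\label{prop:quotient}
If $\bE$ is a pre-$C^{*}$-category, then for every $x:X\to Y$ in $\bE$ we have
$$\|q(x)\|_{\bE/\bI}=\inf_{c\in\bI(X,Y)}\|x-c\|_{\bE}\ .$$
\end{prop}

\begin{proof}
The inequality $\le$ holds since $q$ is contractive. For the other one, choose
for every morphism $y$ of $\bE$ a sequence of representations approaching the
supremum \eqref{eq:sup} for $y$. Since $\|-\|_{\bE}$ is finite, the objectwise
direct sum of all of these is a representation $\pi$. The functor
$\rho:=\pi^{\oplus}$ from \eqref{eq:block} then satisfies
$\|\rho(y)\|=\|y\|_{\bE}$ for all $y$.

The product $\rho(y)\rho(z)$ is $\rho(yz)$ if $y$ and $z$ are composable, and
zero otherwise. So the closed span $A$ of $\rho(\bE)$ is a $C^{*}$-algebra, and
the closed span $J$ of $\rho(\bI)$ is an ideal in $A$. The functor $\bE\to A/J$
factors through $\bE/\bI$. Consequently
$$\|q(x)\|_{\bE/\bI}\ge\|\rho(x)+J\|_{A/J}=\inf_{j}\|\rho(x)-j\|\ ,$$
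where it suffices to let $j$ run over the linear span of $\rho(\bI)$. Let $p_{X}$
denote the projection onto the summand $H_{X}$. For each such $j$ we have
$p_{Y}jp_{X}=\rho(c)$ with $c$ in $\bI(X,Y)$, and therefore
\[
\|\rho(x)-j\|\ge\|p_{Y}(\rho(x)-j)p_{X}\|=\|\rho(x-c)\|=\|x-c\|_{\bE}\ .
\qedhere
\]
\end{proof}

\begin{ddd}\label{def:exact}
A sequence of $*$-categories
$0\to\bI\stackrel{i}{\to}\bE\stackrel{q}{\to}\bP\to0$
is exact if the functors $i$ and $q$ are bijective on objects and
$$0\to\bI(X,Y)\to\bE(iX,iY)\to\bP(qiX,qiY)\to0$$
is exact for all objects $X,Y$ of $\bI$.
\end{ddd}

This is the explicit form of \cite[Def.~8.5]{bunke}. Up to isomorphism, $\bI$ is
then an ideal in $\bE$ and $\bP=\bE/\bI$.

\begin{theorem}\label{thm:completion}
Let $0\to\bI\to\bE\to\bP\to0$ be an exact sequence of $*$-categories with $\bE$
elementarily spanned. Then all three are pre-$C^{*}$-categories, and
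$$0\to\overline{\bI}\to\overline{\bE}\to\overline{\bP}\to0$$
is exact.
\end{theorem}

\begin{proof}
The semi-norms are finite by Lemma \ref{lem:bounded} and the two propositions.
Fix objects $X,Y$, and let $N$ be the closure of the image of $\bI(X,Y)$ in
$\overline{\bE}(X,Y)$. By Proposition \ref{prop:ideal} the space
$\overline{\bI}(X,Y)$ is mapped isometrically onto $N$. By Proposition
\ref{prop:quotient} the map
$$\bP(X,Y)\to\overline{\bE}(X,Y)/N\ ,\qquad q(x)\mapsto x+N$$
preserves semi-norms. Its image is dense and its target is a Banach space. So it
identifies $\overline{\bP}(X,Y)$ with $\overline{\bE}(X,Y)/N$, and the continuous
extension of $q$ with the projection.
\end{proof}

\section{Crossed products}\label{sec:crossed}

Let $\bC$ be a $*$-category on which a group $G$ acts by automorphisms. The
following construction is taken from \cite[Def.~5.1]{bunke}.

\begin{ddd}\label{def:crossed}
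The $*$-category $\bC\rtimes^{\alg}G$ is given by these data:
\begin{enumerate}
\item objects: those of $\bC$.
\item morphisms: $(\bC\rtimes^{\alg}G)(X,Y):=\bigoplus_{g\in G}\bC(X,g^{-1}Y)$.
We write $(f,g)$ for $f$ placed in the summand with index $g$.
\item composition: $(f',g')(f,g):=((g^{-1}f')f,g'g)$.
\item involution: $(f,g)^{*}:=(gf^{*},g^{-1})$.
\end{enumerate}
An equivariant functor $\phi$ induces the functor $\phi\rtimes^{\alg}G$ which
agrees with $\phi$ on objects and sends $(f,g)$ to $(\phi(f),g)$.
\end{ddd}

\begin{lem}\label{lem:crossed}
If $\bC$ is a $C^{*}$-category, then $\bC\rtimes^{\alg}G$ is elementarily
spanned.
\end{lem}

\begin{proof}
The map $a\mapsto(a,e)$ embeds the $C^{*}$-algebra $\bC(X,X)$ as a
$*$-subalgebra of $(\bC\rtimes^{\alg}G)(X,X)$. For $(f,g):X\to Y$ the product
$(f,g)^{*}(f,g)=(f^{*}f,e)$ lies in this subalgebra.
\end{proof}

In view of Lemma \ref{lem:bounded} we may form the completion, as in
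\cite[Def.~5.9]{bunke}.

\begin{ddd}
The crossed product of a $C^{*}$-category $\bC$ with $G$-action is
$$\bC\rtimes G:=\overline{\bC\rtimes^{\alg}G}\ .$$
\end{ddd}

The rest of this section is needed only for excisive squares. Both crossed
products preserve unital categories and unital functors, the identity of $X$
being $(\id_{X},e)$. A unital functor between unital $*$-categories is a
\emph{unitary equivalence} if it has a unital inverse up to natural isomorphisms
with unitary components. A \emph{weak equivalence} is an equivariant functor
which is a unitary equivalence. Its inverse is not required to be equivariant.

Let $\phi:\bC\to\bD$ be a weak equivalence of unital $*$-categories with
$G$-action.

\begin{prop}\label{prop:weak}\mbox{}
\begin{enumerate}
\item\label{it:weakalg} The functor $\phi\rtimes^{\alg}G$ is a unitary
equivalence.
\item\label{it:weakc} If $\bC$ and $\bD$ are $C^{*}$-categories, then so is the
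functor $\phi\rtimes G$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\phi$ is bijective on morphism spaces. By Definition
\ref{def:crossed} the same holds for $F:=\phi\rtimes^{\alg}G$. For each object
$Z$ of $\bD$ choose an object $\Psi(Z)$ of $\bC$ and a unitary
$w_{Z}:\phi(\Psi(Z))\to Z$ in $\bD$. Then $u_{Z}:=(w_{Z},e)$ is a unitary in
$\bD\rtimes^{\alg}G$. We make $\Psi$ into a unital functor
$\bD\rtimes^{\alg}G\to\bC\rtimes^{\alg}G$ by setting
$$\Psi(y):=F^{-1}(u_{Z'}^{*}\,y\,u_{Z})\qquad\mbox{for }y:Z\to Z'\ .$$
The unitaries $u_{Z}$ form a natural isomorphism $F\Psi\to\id$, and the
unitaries $F^{-1}(u_{F(X)})$ form a natural isomorphism $\Psi F\to\id$. This
proves Assertion \ref{it:weakalg}.

In the situation of Assertion \ref{it:weakc} both functors extend to the
completions. The two families of unitaries remain natural by continuity.
\end{proof}

\section{Exactness of crossed products}\label{sec:exact}

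We consider an exact sequence
$$0\to\bC\to\bD\to\bQ\to0$$
of $*$-categories with $G$-action and equivariant functors.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:alg} The sequence
$$0\to\bC\rtimes^{\alg}G\to\bD\rtimes^{\alg}G\to\bQ\rtimes^{\alg}G\to0$$
is exact.
\item\label{it:c} If $\bC$, $\bD$ and $\bQ$ are $C^{*}$-categories, then
$$0\to\bC\rtimes G\to\bD\rtimes G\to\bQ\rtimes G\to0$$
is an exact sequence of $C^{*}$-categories.
\end{enumerate}
\end{theorem}

\begin{proof}
On each morphism space the sequence in Assertion \ref{it:alg} is a direct sum,
indexed by $G$, of exact sequences of vector spaces. Hence it is exact. In the
situation of Assertion \ref{it:c} its middle term is elementarily spanned by
Lemma \ref{lem:crossed}, and Theorem \ref{thm:completion} applies.
\end{proof}

We finally consider a commutative square of $C^{*}$-categories
\begin{equation}\label{eq:square}
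\xymatrix{\bA\ar[r]\ar[d]&\bB\ar[d]\\ \bC\ar[r]&\bD}
\end{equation}
and recall \cite[Def.~8.11]{bunke}. Note that the quotient of a
$C^{*}$-category by a closed ideal is a $C^{*}$-category by Proposition
\ref{prop:quotient}.

\begin{ddd}\label{def:excisive}
The square \eqref{eq:square} is excisive if it has the following properties:
\begin{enumerate}
\item Its horizontal functors identify $\bA$ and $\bC$ with closed ideals.
\item The categories $\bB/\bA$ and $\bD/\bC$ are unital, and
$\bB/\bA\to\bD/\bC$ is a (unital) unitary equivalence.
\end{enumerate}
\end{ddd}

Assume that $G$ acts on the four categories and that the four functors are
equivariant.

\begin{theorem}\label{thm:excisive}
If \eqref{eq:square} is excisive, then so is
$$\xymatrix{\bA\rtimes G\ar[r]\ar[d]&\bB\rtimes G\ar[d]\\
\bC\rtimes G\ar[r]&\bD\rtimes G}$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to $0\to\bA\to\bB\to\bB/\bA\to0$ and to
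$0\to\bC\to\bD\to\bD/\bC\to0$. It identifies $\bA\rtimes G$ and $\bC\rtimes G$
with kernels of functors, hence with closed ideals. It also identifies the
induced functor between the quotients with
$$(\bB/\bA)\rtimes G\to(\bD/\bC)\rtimes G\ .$$
These two categories are unital, and the functor is a unitary equivalence by
Proposition \ref{prop:weak}.
\end{proof}

\begin{rem}
The introduction of \cite{bunke} uses a variant of Definition
\ref{def:excisive} in which $\bB$, $\bD$ and the functor $\bB\to\bD$ are also
required to be unital. Since the crossed product preserves unitality, Theorem
\ref{thm:excisive} covers this variant too. \hB
\end{rem}

\end{document}
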